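\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universal Dynamics in a Continuum Model\\ for Nonmonotone Pulse-Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known global theory of identical pulse-coupled oscillators is a dichotomy between synchrony and asynchrony, and it requires a monotone phase response curve (PRC). We show that without monotonicity the same model is dynamically universal. Fix any coupling strength, any PRC that admits an asynchronous state, and any flow on a compact manifold. After a uniformly small change of the PRC, the continuum reproduces this flow, to any prescribed accuracy, on an invariant manifold of smooth positive densities. The manifold is attracting whenever the original asynchronous state has no unstable mode, as for inhibitory leaky integrate-and-fire oscillators. The same PRC works for all sufficiently large finite populations. The change can be made small in every H\"older norm of exponent less than one, and this exponent is sharp. The proof reduces the firing times to a truncated Burgers equation, which is then shown to simulate every flow.
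\end{abstract}

\section{Introduction}

Peskin's model \cite{Peskin} is one of the simplest descriptions of a network of spiking units. Identical one-dimensional oscillators are coupled all-to-all by instantaneous pulses, with no delay and no noise. The model is specified by a coupling strength $K$ and a phase response curve (PRC) $Z$. For large populations it becomes a nonlinear transport equation for the density of phases \cite{Abbott,Kuramoto}.

For monotone PRC's, the known behavior is very rigid. Finite populations synchronize or spread evenly, according to the sign of $KZ'$ \cite{MS08,Mirollo}. Mauroy and Sepulchre \cite{MS} obtained the same dichotomy for the continuum, under a curvature condition, with a Lyapunov function built on quantile densities. Carrillo, Dou, Roux and Zhou \cite{CDRZ} weakened the curvature condition and developed the theory of classical solutions. Global relaxation has recently been proved for inhibitory leaky integrate-and-fire (LIF) neurons with noise as well \cite{Bhattacharya}.

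Much less is known for other PRC's. The persistence of the dichotomy is investigated in \cite{MHMS}, notably for quadratic integrate-and-fire (QIF) oscillators. The paper \cite{MS} ends by observing that the dichotomy seems to extend beyond monotone PRC's and by asking for a more general Lyapunov function. The nonmonotone case is again listed as open in \cite{CDRZ}. For the related Kuramoto--Daido model, simulations show chaos in small populations \cite{Bick} and long chaotic transients in the continuum \cite{Clusella}.

We prove that, once monotonicity is dropped, \emph{every} finite-dimensional dynamics occurs, in the sense of Definition \ref{def} below. The coupling need not be weak, and the oscillators need not form clusters. The PRC's that realize a given flow are \emph{uniformly dense} among those admitting an asynchronous state. Near inhibitory LIF oscillators and symmetric excitatory QIF oscillators, the flow is realized on an \emph{attracting} manifold. Hence neither a general dichotomy nor a general Lyapunov function exists, even in an arbitrarily small uniform neighborhood of the LIF model.

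The strategy belongs to the method of realization of vector fields, known for parabolic equations \cite{Polacik}, delay equations \cite{Faria} and Lotka--Volterra systems \cite{Kozlov}. The assembly of quadratic interactions into circuits is inspired by \cite{Tao}, and the time variable that counts firings is taken from \cite{CDRZ}. The specific difficulty is that one function of one variable must control both the spectrum and the nonlinearity. We use it only to place finitely many eigenvalues. The nonlinearity then turns out to be that of the Burgers equation, and the whole target flow is encoded in the wave numbers and growth rates of the critical modes.

Section \ref{model} rewrites the model in terms of firing times, and Section \ref{result} states the main result. Section \ref{burgers} proves the universality of the truncated Burgers equation. Section \ref{reduction} derives this equation from the oscillators, and Section \ref{proof} completes the proof for infinite and finite populations. Consequences are discussed in Section \ref{implications}, and Section \ref{conclusion} concludes.

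\section{A firing-time equation for pulse-coupled oscillators}
\label{model}

This section describes infinite and finite populations by return maps that act on one Banach space.

\subsection{Phase density equation}

An oscillator fires when its phase $\theta$ reaches $2\pi$, and then restarts from $0$. We normalize the natural frequency to one and write $G=KZ$, with $K\ne0$. The density $\rho$ and the firing rate $J$ of the continuum satisfy
\begin{equation}\label{pde}
\begin{gathered}
\partial_t\rho+\partial_\theta\big[(1+G(\theta)J(t))\,\rho\big]=0,\qquad \int_0^{2\pi}\rho\,d\theta=1,\\
(1+G(0)J)\,\rho(0,t)=(1+G(2\pi)J)\,\rho(2\pi,t)=J(t).
\end{gathered}
\end{equation}
Continuous solutions are understood along characteristics.

In a population of $N$ oscillators, the phases move at unit speed. Each firing applies to the other $N-1$ phases the time-$1/N$ map $h$ of $\theta'=G(\theta)$. When $Z>0$, the variable $x=\int_0^\theta d\theta/Z$ turns this into the integrate-and-fire model $\dot x=F(x)$, with $F=1/Z$ and pulses of size $K/N$.

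All PRC's are smooth on $[0,2\pi]$ and need not be periodic. We extend them to compactly supported functions on $\mathbb R$ by a fixed linear operator that is continuous in every $C^k$ norm.

\subsection{Asynchronous state}

An asynchronous state is a stationary solution $J=1/a^*$, $\rho^*=1/(a^*+G)$, with $a^*>0$ and $a^*+G>0$ on $[0,2\pi]$. It is unique when it exists \cite[Proposition 1]{MS}. Its quantile function $Q^*:[0,1]\to[0,2\pi]$ solves $Q^{*\prime}=a^*+G(Q^*)$. We set
\begin{equation}\label{gD}
g=\frac1{Q^{*\prime}},\qquad D(\lambda)=\int_0^1g(s)e^{\lambda s}\,ds,\qquad r=e^{-\gamma}=\frac{g(0)}{g(1)}.
\end{equation}
Since $g'/g=-G'(Q^*)$, one has $r=\exp\int_0^1G'(Q^*)\,ds$. The zeros of $D$ will be seen to be the characteristic exponents of the asynchronous state.

Conversely, keep $a^*$ fixed. Every smooth $g>0$ with $\int_0^1ds/g=2\pi$ defines a PRC through
\begin{equation}\label{gtoG}
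Q^*(s)=\int_0^s\frac{du}{g(u)},\qquad G(Q^*(s))=\frac1{g(s)}-a^*.
\end{equation}

\subsection{Firing times}

Let $\tau=\int J\,dt$ be the dilated time. Write $t=T(\tau)$ and $a=T'=1/J$. The oscillator that fires at dilated time $\sigma$ has a mass $\tau-\sigma$ behind it at dilated time $\tau$. It therefore fires again at $\sigma+1$. Its phase obeys $d\theta/d\tau=a+G(\theta)$, so that
\[
\theta(\tau;\sigma)=T(\tau)+Y_{\sigma,\tau}(-T(\sigma)),
\]
where $Y_{\sigma,\tau}$ is the flow, from $\sigma$ to $\tau$, of $y'=G(y+T(\tau))$. The condition $\theta(\sigma+1;\sigma)=2\pi$ is the \emph{firing-time equation}
\begin{equation}\label{fire}
T(\sigma+1)+Y_{\sigma,\sigma+1}(-T(\sigma))=2\pi.
\end{equation}
It makes sense for discontinuous $T$. If $T$ is $C^1$, differentiation gives
\begin{equation}\label{rec}
a(\sigma+1)+G(2\pi)=\alpha(\sigma)\big(a(\sigma)+G(0)\big),\qquad
\alpha(\sigma)=\exp\int_\sigma^{\sigma+1}G'(\theta(\tau;\sigma))\,d\tau.
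\end{equation}
The quantile function of the population is $Q(\eta,\tau)=\theta(\tau;\tau-\eta)$, and the quantile density is
\begin{equation}\label{quant}
q(\eta,\tau)=\frac1{\rho(Q(\eta,\tau),T(\tau))}=\big(a(\tau-\eta)+G(0)\big)\exp\int_{\tau-\eta}^\tau G'(\theta(u;\tau-\eta))\,du.
\end{equation}

\begin{lemma}\label{dict}
(a) A $C^1$ solution of \eqref{fire} with $a>0$ and $a+G(0)>0$ defines, through \eqref{quant}, a positive solution of \eqref{pde}. This solution is smooth if $T$ is smooth.

(b) Let a positive continuous density satisfy the boundary condition in \eqref{pde}. It is given by \eqref{quant} at $\tau=0$ for a unique $T\in C^1[-1,0]$ with $T(0)=0$. This history depends continuously on the density, and its continuation by \eqref{fire} is $C^1$.
\end{lemma}

\begin{proof}
(a) The function $Q(\cdot,\tau)$ increases from $0$ to $2\pi$, and the phases move with velocity $1+G/a$ in the time $t$. By \eqref{rec} and \eqref{quant}, $q(0,\tau)=a(\tau)+G(0)$ and $q(1,\tau)=a(\tau)+G(2\pi)$. This is the boundary condition with $J=1/a$.

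(b) The history must solve $T(\sigma)=-Y_{0,\sigma}(Q(-\sigma,0))$ on $[-1,0]$. This is a Volterra equation with a Lipschitz nonlinearity. It has a unique continuous solution, which depends continuously on $Q$. The right-hand side is then $C^1$ in $\sigma$, and \eqref{quant} gives the continuous dependence of $a$. The continuation is continuous at $0$ because $Q(1,0)=2\pi$. Its one-sided derivatives there are $q(0,0)-G(0)$ and $q(1,0)-G(2\pi)$, which agree by the boundary condition. Equation \eqref{fire} propagates the $C^1$ regularity.
\end{proof}

Now let $N$ oscillators fire in cyclic order at times $T_k$. Let $T$ be the step function equal to $T_k$ on $[k/N,(k+1)/N)$. Across one cell, $y+T$ undergoes the map $h$. At the next jump of $T$, it increases by the time between the two firings. An oscillator receives $N-1$ pulses per cycle, so that
\begin{equation}\label{fireN}
T(\sigma+1)+Y_{\sigma^-+1/N,\;\sigma^-+1}(-T(\sigma))=2\pi,\qquad \sigma^-=\lfloor N\sigma\rfloor/N.
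\end{equation}
We also consider \eqref{fireN} for functions $T$ that are not step functions.

\subsection{Return maps}

Write $T(\tau)=a^*\tau+b(\tau)$. Let $\cB$ be the space of uniform limits of right-continuous step functions on $[0,1)$, modulo constants, with the norm $\sup b-\inf b$. Given $b$ on $[0,1)$, each of \eqref{fire} and \eqref{fireN} is a Volterra equation for $b$ on $[1,2)$. Shifting its solution back by one defines the \emph{return maps} $R$ and $R_N$ on $\cB$. They describe one cycle, in which every oscillator fires once.

The flow $Y$ is smooth in its initial value and in $T$, for the uniform norm. The flow and its derivatives in these two variables are Lipschitz in the endpoints. The derivative of either equation with respect to $b|_{[1,2)}$ is the identity plus a Volterra operator. The implicit function theorem therefore gives three facts on bounded subsets of $\cB$:
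\begin{itemize}
\item $R$ and $R_N$ are smooth, jointly with any smooth parameter in $G$;
\item $R$ varies continuously in the $C^1$ topology when $G$ does;
\item $R_N\to R$ in $C^1$ as $N\to\infty$, since the endpoints in \eqref{fire} and \eqref{fireN} differ by at most $1/N$.
\end{itemize}

\section{A universal behavior}
\label{result}

We now state the main result and the three classical theorems used in its proof.

\subsection{Main result}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, $X$ is a smooth vector field on $M$, and $\Phi$ is its time-one map.

\begin{definition}\label{def}
A map $\cF$ \emph{$\delta$-realizes} $X$ on a set $\cM=\cF(\cM)$ if there are integers $\ell,m\geq1$ and a $C^1$ embedding $j$ of $M\times\mathbb T^\ell$ with image $\cM$, such that $j^{-1}\circ\cF^m\circ j$ is $\delta$-close to $\Phi\times\mathrm{id}$ in the $C^1$ topology.
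\end{definition}

The torus carries its standard flat metric. In our construction it records the phases of certain Fourier modes of the firing times, and the squared amplitudes of some of these modes follow $X$.

\begin{theorem}\label{main}
Let $K\neq0$ and $Z^\circ$ admit an asynchronous state, with function $D^\circ$ as in \eqref{gD}. Let $X$, $\delta>0$ and $0<\vartheta<1$ be given. There is a nonempty $C^1$-open set of smooth PRC's $Z$, all satisfying $\|Z-Z^\circ\|_{C^{0,\vartheta}}<\delta$, with the following properties.
\begin{enumerate}
\item[(i)] The return map of the continuum $\delta$-realizes $X$ on a manifold $\cM$ that does not contain the asynchronous state. Each point of $\cM$ lies on a smooth positive solution of \eqref{pde}, defined for all $t\in\mathbb R$. This solution stays on $\cM$, and its firing rate is bounded above and away from zero.
\item[(ii)] For every $N\ge N_0(Z)$, the return map of the population of $N$ oscillators $\delta$-realizes $X$ on a manifold $\cM_N$. On it, the oscillators fire one at a time, in cyclic order, forever.
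\item[(iii)] Suppose that $D^\circ$ has no zero with positive real part. Then $\cM_N$ is exponentially attracting. So is $\cM$, in the following sense. Take a continuous initial density that satisfies the boundary condition and is uniformly close enough to a density of $\cM$. It generates a global solution whose density and firing rate converge uniformly and exponentially, at equal dilated times, to those of a solution on $\cM$.
\end{enumerate}
If $Z^\circ(0)=Z^\circ(2\pi)$, one can also require $\|Z-Z^\circ\|_{C^1}<\delta$.
\end{theorem}

\subsection{Invariant manifolds}

Let a smooth map $\cF$ on a Banach space restrict to a diffeomorphism of a compact $C^1$ submanifold $\cN$. The manifold is \emph{normally hyperbolic} if there is a continuous invariant splitting $T\cN\oplus N^s\oplus N^u$ along it, such that an iterate of $D\cF$ contracts $N^s$, expands $N^u$, and does both more strongly than it contracts or expands tangent vectors. It is \emph{normally attracting} if $N^u=0$.

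\smallskip
\noindent\textbf{(P) Persistence} \cite{BLZ,HPS,Ruelle}. A normally hyperbolic manifold has a neighborhood $\mathcal U$ with the following property. Every map $C^1$-close to $\cF$ has a normally hyperbolic invariant manifold that is $C^1$-close to $\cN$ and contains all complete orbits staying in $\mathcal U$. If $N^u=0$, the new manifold is normally attracting, and each orbit starting near it stays near it and converges exponentially to an orbit on it.

\smallskip
\noindent\textbf{(F) Slow manifolds} \cite{Fenichel}. Let a smooth vector field $V_0$ on $\mathbb R^n$ have a compact manifold $\mathcal C$ of equilibria, possibly with boundary, whose transverse eigenvalues have negative real parts. For large $\Lambda$, the field $\Lambda V_0+V_1$ has a locally invariant manifold near $\mathcal C$, attracting at a rate of order $\Lambda$. As $\Lambda\to\infty$, the field on this manifold converges in $C^1$ to the projection of $V_1$ on $T\mathcal C$ along the range of $DV_0$.

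\smallskip
\noindent\textbf{(C) Center manifolds} \cite{Iooss,Ruelle}. Let $\cF_\eps$ be a smooth family of maps on a Banach space with $\cF_\eps(0)=0$. Suppose that the spectrum of $D\cF_0(0)$ on the unit circle is isolated and has a finite-dimensional spectral subspace $E$. Then there are locally invariant graphs $\{e+H(\eps,e):e\in E\}$. Here $H$ is $C^3$, takes values in the complementary spectral subspace, and is $O(|e|(|e|+|\eps|))$.

\section{A truncated Burgers equation that simulates every flow}
\label{burgers}

Let $S$ be a finite set of positive integers, and let $\nu_n$, $n\in S$, be real numbers. With $z_{-n}=\bar z_n$ and $\pm S=S\cup(-S)$, consider
\begin{equation}\label{B}
\dot z_n=n\nu_nz_n-\frac{in}2\sum_{\substack{k+k'=n\\k,k'\in\pm S}}z_kz_{k'},\qquad n\in S.
\end{equation}
This is the Burgers equation with a Fourier multiplier, truncated to the modes in $S$.

\begin{proposition}\label{propB}
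For every $X$ and $\delta>0$, there are $S$, $(\nu_n)$ and $t_0>0$ such that the time-$t_0$ map of \eqref{B} $\delta$-realizes $X$, with $m=1$, on a normally attracting manifold that does not contain $0$.
\end{proposition}

The substitution $z_n=iw_n$ gives the real-coefficient form
\begin{equation}\label{Bw}
\dot w_n=n\Big(\nu_nw_n+\frac12\sum_{k+k'=n}w_kw_{k'}-\sum_kw_{n+k}\bar w_k\Big),
\end{equation}
in which all indices belong to $S$. A few low modes will carry the flow. Groups of high modes, called circuits, will evaluate its vector field.

\subsection{An elementary circuit}

Embed $M$ in $\mathbb R^d$. The low modes are $p_k=2k-1$, for $1\le k\le d$. We put $x_k=w_{p_k}$, $y_k=|x_k|^2$ and $\nu_{p_k}=0$.

A circuit is specified by a large integer $f$, a target $j\in\{1,\dots,d\}$, a sign $\varsigma=\pm1$ and weights $\beta\in[1,2]^d$. Its modes are
\[
u_1=w_f,\quad u_2=w_{2f},\quad u_4=w_{4f},\quad v=w_{f+\varsigma p_j},\quad v_k^\pm=w_{4f\pm p_k}\quad(1\le k\le d).
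\]
Their coefficients $\nu$ are, respectively, $1$, $-1$, $-1$, $-1$ and $-2/\beta_k$. The pair $u_1,u_2$ is the familiar $1{:}2$ resonance \cite{AGH}.

Put $\chi=x_j$ if $\varsigma=1$ and $\chi=\bar x_j$ if $\varsigma=-1$. In the time $ft$ and in the limit $f\to\infty$, the low modes are frozen and \eqref{Bw} becomes
\begin{equation}\label{circuit}
\begin{aligned}
u_1'&=u_1-u_2\bar u_1-\varsigma v\bar\chi,& v'&=-v+\varsigma u_1\chi,\\
u_2'&=-2u_2+u_1^2-2u_4\bar u_2,& (v_k^+)'&=4\big(-2v_k^+/\beta_k+u_4x_k\big),\\
u_4'&=-4u_4+2u_2^2+4\textstyle\sum_k(v_k^-x_k-v_k^+\bar x_k),\quad& (v_k^-)'&=4\big(-2v_k^-/\beta_k-u_4\bar x_k\big).
\end{aligned}
\end{equation}
This system is invariant under the rotation that multiplies the modes near $f$, $2f$, $4f$ by $e^{i\varphi}$, $e^{2i\varphi}$, $e^{4i\varphi}$.

\begin{lemma}\label{lemcirc}
There is $y_0\in(0,1)$, depending only on $d$, such that \eqref{circuit} has a normally attracting circle of equilibria whenever $y\in[0,y_0]^d$. The circle depends smoothly on $x$. On it, the circuit contributes nothing to $\dot x_k$ for $k\ne j$, and its contribution to $\dot x_j$ is
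\begin{equation}\label{output}
-\varsigma\,p_jx_j\Big(2(1-y_j)+\frac{(1-y_j)^3}{1+\beta\cdot y}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The circle is the rotation orbit of the equilibrium with $u_1>0$ and
\begin{gather*}
v=\varsigma u_1\chi,\qquad v_k^+=\tfrac12\beta_ku_4x_k,\qquad v_k^-=-\tfrac12\beta_ku_4\bar x_k,\\
u_2=1-y_j,\qquad u_4=\frac{u_2^2}{2(1+\beta\cdot y)},\qquad u_1^2=2u_2(1+u_4).
\end{gather*}
At $x=0$, the modes $v$ and $v_k^\pm$ decouple and are damped, and $(u_1,u_2,u_4)=(\sqrt3,1,\frac12)$. The linearizations for the real and the imaginary parts of $(u_1,u_2,u_4)$ are
\[
\begin{pmatrix}0&-\sqrt3&0\\2\sqrt3&-3&-2\\0&4&-4\end{pmatrix},\qquad
\begin{pmatrix}2&-\sqrt3&0\\2\sqrt3&-1&-2\\0&4&-4\end{pmatrix}.
\]
Their characteristic polynomials are $\lambda^3+7\lambda^2+26\lambda+24$ and $\lambda(\lambda^2+3\lambda+8)$. Apart from the simple zero due to the rotation, all roots have negative real parts. This persists for small $x$, uniformly in $\beta\in[1,2]^d$.

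The modes $v_k^\pm$ contribute $-p_k(v_k^+\bar u_4+u_4\bar v_k^-)=0$ to $\dot x_k$. The mode $v$ contributes $-p_jv\bar u_1$ to $\dot x_j$ if $\varsigma=1$, and $-p_ju_1\bar v$ if $\varsigma=-1$. In both cases this equals $-\varsigma p_jx_j|u_1|^2$, which is \eqref{output}.
\end{proof}

Take two circuits with target $j$, one with $(\varsigma,\beta)=(-1,\beta')$ and one with $(\varsigma,\beta)=(1,\beta'')$. Together they contribute $p_jx_j\Psi_{j,\beta',\beta''}(y)$, where
\[
\Psi_{j,\beta',\beta''}(y)=(1-y_j)^3\Big(\frac1{1+\beta'\cdot y}-\frac1{1+\beta''\cdot y}\Big).
\]

\begin{lemma}\label{dense}
For each $j$, the rational linear combinations of the functions $\Psi_{j,\beta',\beta''}$, with $\beta',\beta''\in[1,2]^d$, are dense in $C^1([y_0/2,y_0]^d)$.
\end{lemma}

The short proof is given in the Appendix.

\subsection{Assembly of the circuits}

\begin{proof}[Proof of Proposition \ref{propB}]
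\textbf{Step 1: the target.} Rescale the embedding so that $M$ lies in the interior of the cube $[y_0/2,y_0]^d$. Extend $X$ to a smooth field on the cube for which $M$ is normally attracting, by adding a strong contraction along the fibers of a tubular neighborhood. Write the extension as $\dot y_j=2p_jy_jP_j(y)$.

By Lemma \ref{dense}, each $P_j$ is as close as we like in $C^1$ to a function $\hat P_j/n_0$. Here $n_0$ is a positive integer, and $\hat P_j$ is a finite sum of functions $\Psi_{j,\beta',\beta''}$, with repetitions allowed. Signs are absorbed by exchanging $\beta'$ and $\beta''$. Put $t_0=1/n_0$. By (P), the system
\begin{equation}\label{slow}
\dot y_j=2p_jy_j\hat P_j(y)
\end{equation}
has a normally attracting manifold near $M$, on which its time-$t_0$ map is as close as we like to $\Phi$.

\textbf{Step 2: the wave numbers.} Use one pair of circuits for each term of each $\hat P_j$, and let $L$ be the total number of circuits. Give the $l$-th circuit the base wave number $f=10^l\Lambda$, with an integer $\Lambda>3p_d$. Let $S$ consist of the low modes and the modes of all circuits.

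Each element of $S$ is a multiple of $\Lambda$ plus an offset of modulus at most $p_d$. In a relation $k+k'=n$ within $S$, the multiples and the offsets therefore add separately. There are three cases.
\begin{itemize}
\item Three low modes cannot be related, since they are odd.
\item Suppose that exactly one summand is low. The other two modes then lie near the same multiple of $\Lambda$, and their offsets differ by an odd number, so one offset is zero.
\item Suppose that no mode is low. Decimal expansion shows that all three belong to one circuit, with multiples $f+f=2f$ or $2f+2f=4f$. The offset at $2f$ is zero, which forces all offsets to vanish.
\end{itemize}
Thus the only interactions are those already used in \eqref{circuit} and \eqref{output}.

\textbf{Step 3: the slow manifold.} System \eqref{Bw} now has the form $\Lambda V_0+V_1$, with $V_0$ and $V_1$ independent of $\Lambda$. The field $V_0$ freezes $x$ and acts on the $l$-th circuit as $10^l$ times \eqref{circuit}. By Lemma \ref{lemcirc}, (F) applies to a manifold of equilibria with coordinates $y\in[y_0/2,y_0]^d$ and $\varphi\in\mathbb T^{d+L}$. The angles $\varphi$ are the arguments of the $x_k$ and of the modes $u_1$.

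The $x$-component of $V_0$ vanishes identically, so the projection in (F) does not change the $x$-component of $V_1$. Hence the limiting equation for $y$ is \eqref{slow}.

Both $V_0$ and $V_1$ commute with the rotation of each circuit. They also commute with the rotation that multiplies $x_k$ and all modes of offset $p_k$ by $e^{i\varphi}$, and all modes of offset $-p_k$ by $e^{-i\varphi}$. So the limiting value of $\dot\varphi$ does not depend on $\varphi$. Finally, both fields commute with complex conjugation, which sends $\varphi$ to $-\varphi$. Therefore $\dot\varphi=0$ in the limit.

For large $\Lambda$, (P) gives the required manifold inside the slow manifold, with $\ell=d+L$. It is normally attracting in the whole space, because the remaining directions contract at a rate of order $\Lambda$. It avoids $0$ because $y\neq0$ on it.
\end{proof}

\section{Reduction of the continuum to the Burgers equation}
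\label{reduction}

We now modify the PRC so that \eqref{B} governs the small oscillations of the firing times. The data $S$ and $(\nu_n)$ are fixed, and $\mu_n=|n|\nu_{|n|}$ for $n\in\pm S$. The value $a^*$ is always that of $G^\circ=KZ^\circ$. We call \emph{stable} the case in which $D^\circ$ has no zero with positive real part.

\subsection{Linearization}

Put $\mathcal E(b)(\sigma)=g(1)\big(\theta(\sigma+1;\sigma)-2\pi\big)$, so that \eqref{fire} reads $\mathcal E(b)=0$. At $b=0$, the variation $y_1$ of $y$ satisfies $(gy_1)'=-g'b$, because $g'/g=-G'(Q^*)$. Hence the derivative of $\mathcal E$ at $0$ is
\begin{equation}\label{L}
\cL b(\sigma)=g(1)b(\sigma+1)-g(0)b(\sigma)-\int_0^1g'(s)b(\sigma+s)\,ds=\int b(\sigma+s)\,d\mathfrak m(s),
\end{equation}
where the last equality defines a measure $\mathfrak m$ on $[0,1]$. In particular,
\begin{equation}\label{char}
\int e^{\lambda s}\,d\mathfrak m(s)=\lambda D(\lambda)=g(1)e^\lambda-g(0)-\int_0^1g'(s)e^{\lambda s}\,ds.
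\end{equation}

\begin{lemma}\label{spec}
Every point other than $r$ in the spectrum of $A=DR(0)$ is an isolated eigenvalue of finite multiplicity. It has the form $e^\lambda$ with $D(\lambda)=0$. Its generalized eigenspace is spanned by the functions $\tau^ke^{\lambda\tau}$, where $\lambda$ ranges over the corresponding zeros and $k$ is less than the multiplicity of $\lambda$.
\end{lemma}

\begin{proof}
Work first without the quotient by constants. By \eqref{L}, $A-r$ maps bounded sets to bounded sets of Lipschitz functions, so it is compact. This gives the first assertion.

A generalized eigenspace is a finite-dimensional space of right-continuous solutions of $\cL b=0$. It is invariant under all shifts, since these commute with $A$. The shifts act on it as a matrix semigroup that is continuous at $0$, so its elements are exponential polynomials. By \eqref{char}, their exponents and degrees are governed by the zeros of $\lambda D(\lambda)$. Since $D(0)>0$, the zero $\lambda=0$ is simple. It corresponds to the constants, which the quotient removes.
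\end{proof}

\subsection{Design of the phase response curve}

We modify $g$ and recover the PRC from \eqref{gtoG}. After each modification, $g$ is multiplied by the constant that restores $\int ds/g=2\pi$. This changes neither $\gamma$ nor the zeros of $D$.

\textbf{Step 1: preparation.} Let $\Omega$ be a large multiple of $2\pi$, and put $\lambda_n=in\Omega$. The last integral in \eqref{char} is $O(1/|\lambda|)$ in vertical strips. By Rouch\'e's theorem, $D^\circ$ has zeros
\begin{equation}\label{xi}
\xi_n=\lambda_n-\gamma+O(1/\Omega),\qquad \xi_{-n}=\bar\xi_n,\qquad n\in\pm S.
\end{equation}
This holds for any fixed smooth $g^\circ>0$. In particular, $\gamma\ge0$ in the stable case.

Replace $g^\circ(s)$ by $g^\circ(s)e^{\delta_0s}$, with a small $\delta_0>0$. This shifts the zeros to the left by $\delta_0$ and adds $\delta_0$ to $\gamma$. Choose $\delta_0$ so that $\gamma\ne0$ and no zero is purely imaginary. In the stable case, we then have $\gamma>0$, and all zeros have negative real parts.

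These properties survive a $C^1$-small change of $g^\circ$. Indeed, for $\operatorname{Re}\lambda\ge0$,
\[
\lambda e^{-\lambda}D^\circ(\lambda)=g^\circ(1)-g^\circ(0)e^{-\lambda}+O(1/|\lambda|).
\]
So $(1+|\lambda|)\,|e^{-\lambda}D^\circ(\lambda)|$ is bounded below on the imaginary axis, and on the closed right half-plane in the stable case. A change of $g^\circ$ alters this quantity by at most a constant times the $C^1$ norm of the change.

We may thus add a small bump supported in $(0,1)$ and assume that
\begin{equation}\label{kappa}
\kappa=\int_0^1U'(s)\big(g^\circ(s)-U(s)\big)\,ds\neq0,\qquad\text{where } U(s)=g^\circ(0)e^{\gamma s}.
\end{equation}
From now on, $g^\circ$ denotes this prepared function. Constants in $O(\cdot)$ may depend on $g^\circ$ and $S$, but not on $\Omega$.

\textbf{Step 2: placement of the zeros.} We move each zero $\xi_n$ to $\lambda_n+\eps\mu_n$ and leave all other zeros in place. That is, we set
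\begin{equation}\label{Deps}
D_\eps(\lambda)=D^\circ(\lambda)\prod_{n\in\pm S}\frac{\lambda-\lambda_n-\eps\mu_n}{\lambda-\xi_n}
=D^\circ(\lambda)\Big(1+\sum_{n\in\pm S}\frac{C_n(\eps)}{\lambda-\xi_n}\Big).
\end{equation}
By \eqref{xi}, $C_n(0)=-\gamma+O(1/\Omega)$.

Let $\psi_n(s)=\int_0^se^{\xi_n(u-s)}g^\circ(u)\,du$. Then $\psi_n'+\xi_n\psi_n=g^\circ$. Also $\psi_n(0)=\psi_n(1)=0$, since $D^\circ(\xi_n)=0$. It follows that
\[
D^\circ(\lambda)=(\xi_n-\lambda)\int_0^1\psi_n(s)e^{\lambda s}\,ds.
\]
Hence $D_\eps$ is the transform \eqref{gD} of the real function
\[
g_\eps=g^\circ-\sum_{n\in\pm S}C_n(\eps)\psi_n.
\]
Integration by parts gives $\psi_n=O(1/\Omega)$ and $\psi_n'=Ue^{-\lambda_ns}+O(1/\Omega)$. We omit the subscript $\eps$ when $\eps=0$. Since $U'=\gamma U$, we obtain
\begin{equation}\label{gasym}
g=g^\circ+O(1/\Omega),\qquad g'=g^{\circ\prime}+U'\sum_{n\in\pm S}e^{-\lambda_ns}+O(1/\Omega),
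\end{equation}
uniformly on $[0,1]$. The normalizing constant is $1+O(1/\Omega)$ and does not affect \eqref{gasym}.

For large $\Omega$ and small $\eps$, the function $g_\eps$ is positive. It defines a smooth family $G_\eps$, with return maps $R_\eps$ satisfying $R_\eps(0)=0$.

As $\Omega\to\infty$, \eqref{gasym} shows that $G$ converges uniformly to the prepared PRC, with a bounded derivative. By interpolation, it converges in $C^{0,\vartheta}$. If $Z^\circ(0)=Z^\circ(2\pi)$ initially, then $\gamma=\delta_0$ and $U'=O(\delta_0)$. Since $S$ is fixed before $\delta_0$, the total change of the PRC can then be made small in $C^1$.

The purely imaginary zeros of $D$ are exactly the $\lambda_n$, and they are simple. Moreover $r\ne1$. By Lemma \ref{spec}, the spectrum of $A$ on the unit circle is the isolated semisimple eigenvalue $1$, with eigenspace
\[
E=\Big\{\sum_{n\in\pm S}c_ne^{\lambda_n\tau}:\ c_{-n}=\bar c_n\Big\}.
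\]
In the stable case, $r<1$ and the rest of the spectrum lies inside the unit circle. Let $\Pi$ be the spectral projection on $E$.

\subsection{Amplitude equation}

\begin{proposition}\label{propA}
For $b_1\in E$,
\[
\Pi R_\eps(\eps b_1)=\eps b_1+\eps^2V(b_1)+O(\eps^3)\qquad\text{as }\eps\to0.
\]
In the coordinates $z_n=\kappa\Omega c_n/\int_0^1U$, the field $V$ is a quadratic polynomial. Its coefficients differ from those of \eqref{B} by $O(1/\Omega)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the projection.} Define
\[
\pi_n(b)=\int e^{\lambda_ns}\int_0^se^{-\lambda_nu}b(u)\,du\,d\mathfrak m(s).
\]
We have $\int e^{\lambda_ns}d\mathfrak m=0$ and $e^{\lambda_n}=1$. So Fubini's theorem gives, for any $b$ on $[0,2)$,
\begin{equation}\label{green}
\int_0^1e^{-\lambda_n\sigma}\cL b(\sigma)\,d\sigma=\pi_n\big(b(1+\cdot)\big)-\pi_n(b).
\end{equation}
In particular $\pi_nA=\pi_n$, and $\pi_n$ vanishes on $\ker\Pi$. By \eqref{char}, $\pi_n(e^{\lambda\cdot})=\lambda D(\lambda)/(\lambda-\lambda_n)$. Thus $\pi_n$ vanishes on constants and on $e^{\lambda_k\cdot}$ for $k\ne n$. The $n$-th coordinate of $\Pi b$ is therefore $\pi_n(b)/(\lambda_nD'(\lambda_n))$.

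\textbf{Step 2: the second-order terms.} Extend $b_1$ periodically. The solution with initial state $\eps b_1$ is $\eps b_1+\eps^2b_2+O(\eps^3)$ on $[0,2)$, with $b_2=0$ on $[0,1)$. The terms of order $\eps^2$ in the firing-time equation give
\begin{equation}\label{order2}
\cL b_2+\partial_\eps\cL_\eps\big|_{\eps=0}\,b_1+\mathcal Q(b_1)=0\qquad\text{on }[0,1),
\end{equation}
where $\mathcal Q$ is the quadratic part of $\mathcal E$.

Differentiating the identity $D_\eps(\lambda_n+\eps\mu_n)=0$ shows that the $n$-th Fourier coefficient of the middle term is $-\mu_n\lambda_nD'(\lambda_n)c_n$. Let $\mathcal Q_n$ be that of $\mathcal Q(b_1)$. By \eqref{green} and \eqref{order2},
\begin{equation}\label{Vn}
V_n=\mu_nc_n-\frac{\mathcal Q_n}{\lambda_nD'(\lambda_n)}.
\end{equation}

To compute $\mathcal Q$, take the fixed PRC $G$, take $b=\eps b_1$, and put $\phi(s)=(Q^*)^{-1}(\theta(\sigma+s;\sigma))$. Then
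\[
\phi'(s)=1+\eps\,g(\phi(s))\,b_1'(\sigma+s),\qquad\phi(0)=0.
\]
Since $\cL b_1=0$, the quantities $\phi(1)-1$ and $\mathcal E(\eps b_1)(\sigma)$ are $O(\eps^2)$ and agree to that order. Expanding $\phi$ gives
\[
\mathcal Q(b_1)(\sigma)=\int_0^1g'(s)\,b_1'(\sigma+s)\int_0^sg(u)\,b_1'(\sigma+u)\,du\,ds.
\]
With $\Xi_k(s)=\lambda_k\int_0^sg(u)e^{\lambda_ku}\,du$, this yields
\begin{equation}\label{Qn}
\mathcal Q_n=\sum_{k+k'=n}\lambda_kc_kc_{k'}\int_0^1g'(s)e^{\lambda_ks}\,\Xi_{k'}(s)\,ds.
\end{equation}

\textbf{Step 3: the high-frequency limit.} A fixed smooth function times $e^{ik\Omega s}$, with $k\ne0$ an integer, has integral $O(1/\Omega)$ on every subinterval of $[0,1]$. So \eqref{gasym} gives, for $k\in\pm S$,
\[
\Xi_k(s)=g(s)e^{\lambda_ks}-g(0)-\int_0^sg'(u)e^{\lambda_ku}\,du=g^\circ(s)e^{\lambda_ks}-U(s)+O(1/\Omega).
\]
Since $\Xi_n(1)=0$, an integration by parts gives
\[
\lambda_nD'(\lambda_n)=-\int_0^1\Xi_n\,ds=\int_0^1U\,ds+O(1/\Omega).
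\]
In \eqref{Qn}, both $k$ and $k+k'$ belong to $\pm S$. Each of them resonates with exactly one term of the sum in \eqref{gasym}. Hence
\[
\int_0^1g'e^{\lambda_ks}\,\Xi_{k'}\,ds=\int_0^1U'g^\circ\,ds-\int_0^1U'U\,ds+O(1/\Omega)=\kappa+O(1/\Omega).
\]
The limit is the same for all interacting triples. By symmetry, $\sum\lambda_kc_kc_{k'}=\frac12\lambda_n\sum c_kc_{k'}$. Thus \eqref{Vn} becomes
\[
V_n=\mu_nc_n-\frac{in}2\,\frac{\kappa\Omega}{\int_0^1U}\sum_{k+k'=n}c_kc_{k'}+O(1)\,|c|^2,
\]
where the last term is a quadratic form with bounded coefficients. Since $\kappa\ne0$, the change of coordinates is invertible, and it gives the result.
\end{proof}

\section{Invariant manifolds for infinite and finite populations}
\label{proof}

The space $\cB$ contains many functions that are not firing times of a population. We first show that this ambiguity disappears on small invariant sets, and then prove Theorem \ref{main}.

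\subsection{Regularity of complete solutions}

\begin{lemma}\label{reg}
Let $G_*$ have an asynchronous state with $r\ne1$, and let $\delta_1>0$. There is $\delta_2>0$ such that the following holds for every smooth $G$ with $\|G-G_*\|_{C^1}<\delta_2$. Let $T$ be defined on $\mathbb R$, with all its states at integer times within $\delta_2$ of $0$ in $\cB$.

(a) If $T$ solves \eqref{fire}, then $T$ is smooth, all its derivatives are bounded, and $|T'-a^*|<\delta_1$.

(b) If $T$ solves \eqref{fireN} and $N\ge N_0(G)$, then $T$ is constant on each cell, and its values satisfy $|N(T_{k+1}-T_k)-a^*|<\delta_1$.
\end{lemma}

\begin{proof}
We use an elementary fact. Suppose that $u$ is bounded on $\mathbb R$, that $|\alpha-r|\le|1-r|/2$, and that
\begin{equation}\label{star}
u(\sigma+1)=\alpha(\sigma)u(\sigma)+f(\sigma).
\end{equation}
Then $\|u\|_\infty\le2\|f\|_\infty/|1-r|$. Moreover, $u$ is the sum of a geometrically convergent series, obtained by iterating \eqref{star} into the past if $r<1$ and into the future if $r>1$. So $u$ has bounded continuous derivatives up to any order for which $\alpha$ and $f$ do.

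For small $\delta_2$ and large $N$, all the phase trajectories considered below are uniformly close to $Q^*$. The derivative of the flow $Y$ over one cycle is therefore as close to $r$ as we like.

(a) For small $s>0$, apply the mean value theorem to \eqref{fire}. The bounded function $u(\sigma)=T(\sigma+s)-T(\sigma)$ satisfies \eqref{star} with $f=O(s)$. Hence $T$ is Lipschitz, and \eqref{rec} holds almost everywhere, with $\alpha$ continuous. It follows that $a$ is continuous. If $a$ has bounded continuous derivatives up to order $k$, then $\alpha$ has them up to order $k+1$, and so does $a$. Thus $T$ is smooth.

Finally, $u=a-a^*$ satisfies \eqref{star} with
\[
f=\alpha\,(a^*+G(0))-(a^*+G(2\pi)).
\]
This is small, because $r(a^*+G_*(0))=a^*+G_*(2\pi)$.

(b) Let $\sigma$ and $\sigma'$ lie in the same cell. By \eqref{fireN}, the bounded sequence $T(\sigma+k)-T(\sigma'+k)$ satisfies \eqref{star} with $f=0$, so it vanishes.

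Put $\Delta_k=T_{k+1}-T_k$, and consider the oscillators that fire at $T_k$ and $T_{k+1}$. Just after $T_{k+1}$, their phases are $h(\Delta_k)$ and $0$. Just before $T_{k+N}$, their phases are $2\pi$ and $2\pi-\alpha_kh(\Delta_k)$, with $\alpha_k$ close to $r$. Therefore
\[
\Delta_{k+N}=2\pi-h\big(2\pi-\alpha_kh(\Delta_k)\big),\qquad h(\theta)=\theta+G(\theta)/N+O(N^{-2}).
\]
A first use of \eqref{star} gives $\Delta_k=O(1/N)$. Substituting this bound, we obtain
\[
N\Delta_{k+N}+G(2\pi)=\alpha_k\big(N\Delta_k+G(0)\big)+O(1/N).
\]
We conclude as in (a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The choices are made in the following order: the Burgers system, the prepared function $g^\circ$, the frequency $\Omega$, the parameter $\eps$, the neighborhood of $G_\eps$, and finally $N$.

\textbf{Step 1: an invariant manifold for $G_\eps$.} Apply Proposition \ref{propB} with accuracy $\delta/2$, and construct $G_\eps$ as in Section \ref{reduction}. By (C), $R_\eps$ has a center manifold, parametrized by $e=\eps b_1\in E$. Since $\Pi AH=0$, the correction $H$ does not affect the quadratic terms. By Proposition \ref{propA}, the map on the center manifold is
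\[
b_1\mapsto b_1+\eps V(b_1)+O(\eps^2),
\]
with the remainder estimated in $C^1$ on bounded sets.

Take $\eps=t_0/m$. Gronwall's inequality, applied to the orbits and to their derivatives, shows that the $m$-th iterate converges in $C^1$ to the time-$t_0$ map of $V$ as $m\to\infty$. For large $\Omega$, the latter is $C^1$-close to the time-$t_0$ map of \eqref{B} near the manifold of Proposition \ref{propB}.

By (P), $R_\eps^m$ has an invariant manifold $\cM_\eps$ that is normally attracting within the center manifold. On it, $R_\eps^m$ is $\frac34\delta$-close to $\Phi\times\mathrm{id}$. The set $R_\eps(\cM_\eps)$ is also invariant under $R_\eps^m$, and it is $O(\eps)$-close to $\cM_\eps$ in the coordinate $b_1$. So it lies in $\cM_\eps$ by (P), and $R_\eps(\cM_\eps)=\cM_\eps$.

Along $\cM_\eps$ we have $DR_\eps=A+O(\eps)$. The rates tangent to the center manifold are $1+O(\eps)$, while the transverse rates stay bounded away from $1$. Hence $\cM_\eps$ is normally hyperbolic in $\cB$, and it is normally attracting in the stable case. It has size $O(\eps)$ and avoids $0$.

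Fix $\eps$ so small that Lemma \ref{reg} applies on a neighborhood of $\cM_\eps$, with $G_*$ the PRC at $\eps=0$. In that lemma, take $\delta_1$ smaller than half of both $a^*$ and $\min_{[0,2\pi]}(a^*+G_*)$.

\textbf{Step 2: perturbation.} Let $G=KZ$ range over a small $C^1$ neighborhood of $G_\eps$. The bounds on $Z-Z^\circ$ follow from Section \ref{reduction}. The map $R$ is $C^1$-close to $R_\eps$, and so is $R_N$ for $N\ge N_0(Z)$. By (P), these maps $\delta$-realize $X$ on manifolds $\cM$ and $\cM_N$ near $\cM_\eps$. The asynchronous state depends continuously on $G$, so it remains outside $\cM$.

\textbf{Step 3: the continuum.} Each point of $\cM$ has a complete orbit in $\cM$, which gives a solution of \eqref{fire} on $\mathbb R$. By Lemma \ref{reg}(a) and Lemma \ref{dict}(a), it defines a smooth positive solution of \eqref{pde}, with $1/J$ within $\delta_1$ of $a^*$.

These solutions are uniformly Lipschitz. Their small shifts in $\tau$ are therefore complete orbits that stay close to $\cM$, and by (P) they lie in $\cM$. So $\cM$ is invariant under all shifts. This proves (i).

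\textbf{Step 4: finite populations.} By Lemma \ref{reg}(b), the points of $\cM_N$ are step functions whose increments satisfy $|N\Delta_k-a^*|<\delta_1$. In particular $\Delta_k>0$. Over one interval followed by one pulse, a phase changes by
\[
\Delta_k+G(\theta)/N+O(N^{-2})>0.
\]
Between two firings of an oscillator, its phase thus starts from $0$, is positive after every pulse, and first reaches $2\pi$ at the time given by \eqref{fireN}. So the solution is a true trajectory of the population, with no simultaneous firings.

The same inequalities hold for nearby step functions. The $N-1$ phases just after a firing are related to the last $N-1$ intervals by a triangular diffeomorphism. Hence, near $\cM_N$, the restriction of $R_N$ to step functions is the return map of the population. This proves (ii), and also the statement on $\cM_N$ in (iii).

\textbf{Step 5: attraction of densities.} Assume the stable case, so that $r<1$. Take an initial density uniformly close to a density of $\cM$. By Lemma \ref{dict}(b), it has a $C^1$ history close to one in $\cM$. By (P), its orbit stays near $\cM$ and converges exponentially in $\cB$ to the orbit of a solution $\tilde T$ on $\cM$.

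Recursion \eqref{rec} is a contraction with a small forcing, as in the proof of Lemma \ref{reg}(a). It keeps $a$ close to $a^*$, so Lemma \ref{dict}(a) gives a global solution of \eqref{pde}. Moreover,
\[
(a-\tilde a)(\sigma+1)=\alpha(\sigma)\,(a-\tilde a)(\sigma)+(\alpha-\tilde\alpha)(\sigma)\,\big(\tilde a(\sigma)+G(0)\big),
\]
and $\alpha-\tilde\alpha$ decays exponentially. So does $a-\tilde a$. By \eqref{quant}, the quantile densities converge uniformly and exponentially, and hence so do the densities. This proves (iii). \qed

\section{Implications for populations of oscillators}
\label{implications}

We now apply Theorem \ref{main} to the standard models and discuss its limits.

\subsection{Integrate-and-fire models}

If $Z^\circ>0$, the PRC's of Theorem \ref{main} are positive for small $\delta$. They then describe integrate-and-fire oscillators with a smooth vector field $F>0$.

\begin{corollary}\label{cor1}
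Assume that the asynchronous state exists. Every flow is realized on an attracting manifold, for the continuum and for all large finite populations, by PRC's that are:
\begin{enumerate}
\item[(a)] arbitrarily close in $C^{0,\vartheta}$ to any $Z^\circ$ with $KZ^{\circ\prime}\le0$, including LIF oscillators with inhibitory coupling;
\item[(b)] arbitrarily close in $C^1$ to the PRC of the QIF oscillator $\dot x=1+x^2$, with symmetric thresholds $\pm\overline x$ and excitatory coupling.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Here $g'\ge0$. For $\operatorname{Re}\lambda>0$ we get $|g(0)+\int_0^1g'e^{\lambda s}ds|<g(1)|e^\lambda|$. So $D^\circ(\lambda)\ne0$ by \eqref{char}.

(b) Here $Z^\circ(0)=Z^\circ(2\pi)$, and $g$ is symmetric about $1/2$ and increasing on $[1/2,1]$. Thus
\[
D^\circ(\lambda)=2e^{\lambda/2}\int_0^{1/2}g(\tfrac12+u)\cosh(\lambda u)\,du.
\]
By a theorem of P\'olya \cite{Polya}, the cosine transform of a positive nondecreasing function on a bounded interval $[0,c]$ has only real zeros. So all zeros of $D^\circ$ are purely imaginary.
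\end{proof}

The synchronizing half of the dichotomy is fragile too. Near a PRC with $KZ^{\circ\prime}>0$, part (i) of Theorem \ref{main} provides manifolds of nonstationary solutions that never blow up. They are not claimed to be attracting.

\subsection{Chaos and Lyapunov functions}

\begin{corollary}\label{cor2}
In both settings of Corollary \ref{cor1}, there are PRC's for which an open set of initial densities neither synchronizes nor converges to the asynchronous state. These solutions converge to a manifold on which the return map has positive topological entropy and every orbit has a positive Lyapunov exponent. No continuous functional of the density is strictly monotone along all nonstationary solutions.
\end{corollary}

\begin{proof}
Let $X$ be the suspension of a hyperbolic automorphism of $\mathbb T^2$, with an adapted metric. The map $\Phi\times\mathrm{id}$ has a strictly invariant, uniformly expanded cone field, with constants independent of $\ell$. So does every $\delta$-close map when $\delta$ is small. This gives the positive exponents.

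A short curve tangent to the cones grows exponentially under iteration. Points at a fixed small distance along its $n$-th image have orbits that are separated at some time up to $n$. This gives positive entropy.

Finally, the compact set $\cM$ contains a recurrent solution, which is not stationary. A continuous monotone functional is constant along it.
\end{proof}

This chaos is collective. In a given solution on $\cM$, the oscillator labeled $\sigma$ fires at the times $T(\sigma+k)$, and $T'$ is bounded above and below. Neighboring oscillators therefore never separate, although neighboring populations do.

\subsection{Sharpness and limitations}

\begin{remark}[The H\"older exponent is sharp]
Theorem \ref{main} fails for $\vartheta=1$. Suppose that $G'<0$ on $[0,2\pi]$, a condition that is open in the Lipschitz norm. Extend $G$ so that $G'$ stays between two negative constants. Along any solution, a variation $u$ of $T$ satisfies
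\[
u(\sigma+1)=\alpha(\sigma)u(\sigma)+\int_\sigma^{\sigma+1}k(\sigma,\tau)u(\tau)\,d\tau,\qquad k=-G'(\theta)\exp\int_\tau^{\sigma+1}G'(\theta).
\]
The kernel $k$ is bounded below by a positive constant, and $\alpha+\int k\,d\tau=1$. So $DR$ preserves positivity and constants. Using the relation twice gives $u\ge c\int_{1/2}^1u$ on $[1,2)$ whenever $u\ge0$ on $[0,1)$, with a uniform $c>0$. Hence $R$ is a strict contraction of $\cB$, and it has no invariant manifold of the above kind.
\end{remark}

\begin{remark}[Large fluctuations of the firing rate]
The oscillations on $\cM$ have a small amplitude. However, replacing $G$ by $G+c$ and $a$ by $a-c$ leaves the phase trajectories unchanged in dilated time. Let $c$ approach the minimum of $a$ on $\cM$ from below. Then the same dynamics occurs with a ratio $\max J/\min J$ as large as we like, at the price of moving the PRC away from $Z^\circ$.
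\end{remark}

The realization is approximate, and it includes an additional torus. It therefore transfers the robust properties of $X$, such as hyperbolicity along a cone field or the existence of any given number of disjoint trapping regions. It need not transfer finer properties. The PRC's that we construct oscillate rapidly, and we do not describe their solutions far from $\cM$.

\section{Conclusion}
\label{conclusion}

Identical pulse-coupled oscillators can reproduce any finite-dimensional flow, with no delay, noise or heterogeneity. This holds at every coupling strength that admits an asynchronous state, both for the continuum and for large finite populations. Near the inhibitory LIF model, the transition occurs exactly at Lipschitz regularity. Perturbations that are small in the Lipschitz norm leave a contraction, while perturbations that are small in any weaker H\"older norm can produce every flow on an attracting manifold.

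Any extension of the dichotomy must therefore restrict the shape of the PRC, and cannot rest on uniform closeness to a monotone curve. It would be interesting to know how few oscillations of $Z$ suffice for complicated attractors, and whether such attractors can attract almost every initial density.

\appendix

We prove Lemma \ref{dense} by an argument that is standard for ridge functions \cite{Leshno}. Multiplication by $(1-y_j)^3$ is an isomorphism of $C^1([y_0/2,y_0]^d)$, so this factor can be ignored. Real and rational combinations have the same closure.

Let a continuous linear functional $\varpi$ vanish on all the differences $(1+\beta'\cdot y)^{-1}-(1+\beta''\cdot y)^{-1}$. The function $\beta\mapsto\varpi\big((1+\beta\cdot y)^{-1}\big)$ is real analytic on a connected neighborhood of $[0,2]^d$. It is constant on $[1,2]^d$, hence constant on that neighborhood. Differentiation at $\beta=0$ shows that $\varpi$ vanishes on every nonconstant monomial, and therefore on $y_1$ times any polynomial. These functions are dense in $C^1$, because $y_1>0$ on the cube. So $\varpi=0$, and the Hahn--Banach theorem completes the proof. \qed

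\end{document}
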